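\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\uC}{\underline{\mathbb{C}}}
\newcommand{\Si}{\Sigma}
\newcommand{\tSi}{{\tilde{\Sigma}}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Short Proof of Orientability for Yang-Mills Strata\\
over Nonorientable Surfaces}
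\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Yang-Mills functional stratifies the space of connections on a principal
$U(n)$- or $SU(n)$-bundle over a closed nonorientable surface. Ho, Liu and
Ramras proved that the normal bundles of the strata are equivariantly
orientable, with the restriction $n\leq 3$ for the Klein bottle. We give a
short proof which covers all surfaces and all $n$ at once. Its main ingredient
is that a real vector bundle of rank at least four over a $3$-manifold has a
nowhere vanishing section.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Suppose that a group $\cG$ acts on a manifold $S$ and preserves a Morse
stratification $\{S_\mu\}$, with $S_\mu$ of codimension $d_\mu$. Attaching the
strata one at a time and applying the Thom isomorphism at each step leads to
the equivariant Morse inequalities
$$
\sum_\mu t^{d_\mu}P^\cG_t(S_\mu;K)=P^\cG_t(S;K)+(1+t)R_K(t).
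$$
Here $P_t^\cG$ is the equivariant Poincar\'e series over a field $K$, and no
coefficient of $R_K$ is negative. Unless $K$ has characteristic two, the Thom
isomorphisms require equivariant orientations of the normal bundles.

Atiyah and Bott \cite{AB} applied this method to the space of connections over
a Riemann surface, where the normal bundles are complex and orientations come
for free. Ho and Liu \cite{HL} extended the stratification to the space $\cA$
of connections on a principal bundle $P$ over a nonorientable surface $\Si$.
Their strata $\cA_\mu$ are real loci of the Atiyah-Bott strata for the
orientable double cover $\tSi$, so the normal bundles $\bN_\mu\to\cA_\mu$ are
only real. Write $\cG$ for the gauge group of $P$, and $X_{h\cG}$ for
$E\cG\times_\cG X$. We prove the following.

\begin{thm}\label{thm:main}
Let $\Si$ be a closed, connected, nonorientable surface, and let $P$ be a
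principal $U(n)$- or $SU(n)$-bundle over $\Si$, where $n\geq 1$. For every
$\mu$, the bundle $\bN_\mu\to\cA_\mu$ has a $\cG$-invariant orientation.
Hence both $\bN_\mu$ and $(\bN_\mu)_{h\cG}\to(\cA_\mu)_{h\cG}$ are orientable.
\end{thm}

When $\chi(\Si)\neq 0$ or $n\leq 3$, this is the main theorem of Ho, Liu and
Ramras \cite{HLR}, which Baird \cite{B1} used to find the equivariant Betti
numbers of the space of flat $U(3)$-connections. The proof in \cite{HLR}
retracts onto representation varieties and computes their fundamental groups.
It then writes down generating loops and examines each one by degenerating
$\tSi$ to a nodal curve. In higher rank the computation of fundamental groups
requires $\tSi$ to have genus at least two, which accounts for the restriction
on the Klein bottle. We know of no earlier treatment of the Klein bottle with
$n\geq 4$.

We need none of these steps. An arbitrary loop in $(\cA_\mu)_{h\cG}$ gives a
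bundle $V$ with a conjugate linear involution over the $3$-manifold
$\tSi\times S^1$, and the normal bundle along the loop is the cokernel of a
family of Cauchy-Riemann operators on $V$. Its orientability depends only on
the topological type of $V$. Using nowhere vanishing sections, we show that
$V$ plus a trivial bundle is a sum of two subbundles exchanged by the
involution. On such a sum the operators can be taken complex linear, which
finishes the proof. The only substantial results we quote are the standard
description of the strata, also the starting point of \cite{HLR}, and the
formal properties of determinant lines. Both are stated in
Section~\ref{sec:prelim}.

Several ideas come from earlier work. Section~\ref{sec:involution} reproves
facts from \cite{HL,HLR}, and the observation that summands exchanged by the
involution can be discarded is in \cite[Section 4]{HLR}. Deforming a
determinant line to that of a complex linear family is a standard device in
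gauge theory; see Donaldson \cite{Do}. Orientations of real Cauchy-Riemann
operators were studied by Okonek and Teleman \cite{OT} and by Cr\'etois
\cite{Cr}, and Baird \cite{B2} applied \cite{OT} to the rank two strata for a
different involution. Closest to our argument are the papers of Georgieva and
Zinger \cite{GZ1,GZ2} and of Georgieva and Ionel \cite{GI}. In \cite{GZ1}, the
holonomy of the determinant line over a surface with crosscaps is expressed in
terms of the top exterior power of the bundle. In \cite{GZ2,GI}, determinant
lines are oriented by adding a bundle whose determinant line is canonically
oriented, and \cite{GI} uses for this purpose the bundles
$L\oplus\tau^*\bar L$ that appear in Section~\ref{sec:loops}. We borrow this
idea, but use no theorem from those papers. What we add is that, for the
Yang-Mills strata, the whole comparison comes down to a dimension count.

\section{Preliminaries}\label{sec:prelim}

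Fix a Riemannian metric on $\Si$. It makes $\tSi$ a Riemann surface, on which
the deck transformation $\tau$ acts freely and anti-holomorphically. Let $P$
be a principal $U(n)$-bundle over $\Si$, and let $E$ be the pullback to $\tSi$
of the associated Hermitian vector bundle. Then $\tau$ lifts to a complex
linear unitary involution of $E$, again called $\tau$. If $\tA$ is the space
of unitary connections on $E$, then $\cA=\{A\in\tA\mid\tau^*A=A\}$, and $\cG$
consists of the unitary automorphisms of $E$ that commute with $\tau$.

As in \cite[Section 14]{AB}, we fix $k\geq 2$ and use connections of Sobolev
class $L^2_{k-1}$. Gauge transformations and subbundles are of class $L^2_k$,
a subbundle being identified with its orthogonal projection. Cauchy-Riemann
operators map $L^2_k$ to $L^2_{k-1}$, and are Fredholm.

\subsection{The stratification}

A \emph{splitting} $D$ of a Hermitian bundle $E$ will mean an orthogonal
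decomposition $E=\bigoplus_{\lambda\in\bQ}D_\lambda$ into subbundles, almost
all of which are zero. Put
$$
V_D=\bigoplus_{\lambda>\nu}\Hom(D_\lambda,D_\nu)\subset\End E.
$$
For $A\in\tA$, let $\dbar_{A,D}:\Omega^0(V_D)\to\Omega^{0,1}(V_D)$ be the
operator $\dbar_A$ of $\End E$ followed by orthogonal projection onto $V_D$.
This is a Cauchy-Riemann operator on $V_D$, for any $A$ and any $D$.

The holomorphic bundle $(E,\dbar_A)$ has a unique filtration
$0=E_0\subset\cdots\subset E_r=E$ with semistable quotients of slopes
$\lambda_1>\cdots>\lambda_r$, the Harder-Narasimhan filtration. It defines a
splitting $D(A)$ by $D_{\lambda_j}(A)=E_j\cap E_{j-1}^\perp$. The \emph{type}
$\mu$ of $A$ records the numbers $n_\lambda=\rank D_\lambda(A)$, and $\tA_\mu$
is the set of connections of type $\mu$. When $D=D(A)$, the holomorphic bundle
$(V_D,\dbar_{A,D})$ is the quotient $\End''E$ of $\End E$ by the endomorphisms
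that preserve the filtration. We use the following facts from
\cite[Sections 7, 14, 15]{AB}.
\begin{itemize}
\item[(S1)] $\tA_\mu$ is a locally closed submanifold of $\tA$ of finite
codimension, and $A\mapsto D(A)$ is continuous on it.
\item[(S2)] For $A\in\tA_\mu$, the operator $\dbar_{A,D(A)}$ is injective, and
$T_A\tA_\mu$ is the kernel of the projection
$$
T_A\tA\cong\Omega^{0,1}(\End E)\longrightarrow
\coker\dbar_{A,D(A)}=H^1(\tSi,\End''E).
$$
\end{itemize}
The $\tA_\mu$ are the Morse strata of the Yang-Mills functional on $\tA$
\cite{Da,Ra}, and the Morse strata of $\cA$ are the nonempty sets
$\cA_\mu=\cA\cap\tA_\mu$ \cite{HL}.

\subsection{Determinant lines}\label{sec:det}

A continuous family $T$ of Fredholm operators between real Hilbert bundles has
a determinant line bundle $\det T$, with fibers
$\Lambda^{\mathrm{top}}\ker T\otimes(\Lambda^{\mathrm{top}}\coker T)^\vee$;
see \cite[Appendix A.2]{MS}. It is natural under pullbacks and isomorphisms of
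families, and $\det(T\oplus T')\cong\det T\otimes\det T'$. If the family is
complex linear, then $\det T$ is oriented. If the operators are injective,
their cokernels form a vector bundle, whose orientations correspond to those
of $\det T$.

\section{Involution}\label{sec:involution}

\subsection{Real bundles}

Let $X$ be $\tSi$ or $\tSi\times S^1$, with $\tau$ acting trivially on $S^1$.
A \emph{Real bundle} over $X$, in the sense of Atiyah \cite{At}, is a complex
vector bundle $V$ with a conjugate linear involution $\sigma$ covering $\tau$.
An example is $\uC=X\times\bC$, with $\sigma(x,z)=(\tau x,\bar z)$. The
involution acts on $V$-valued forms by $\alpha\mapsto\sigma\circ\tau^*\alpha$.
Over $\tSi$ this action preserves $\Omega^{0,1}(V)$, because $\sigma$ and
$d\tau$ are both conjugate linear.

Let $E\to X$ be the pullback of a Hermitian bundle over $X/\tau$. Then
$\End E$ is a Real bundle under the isometry
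\begin{equation}\label{eqn:sigma}
\sigma(\phi)=-\tau\phi^*\tau ,
\end{equation}
where $\phi^*$ is the adjoint. If $F,F'\subset E$ are subbundles, with images
$\tau F,\tau F'\subset E$, then
\begin{equation}\label{eqn:swap}
\sigma\Hom(F,F')=\Hom(\tau F',\tau F).
\end{equation}
Call a splitting $D$ \emph{symmetric} if $\tau D_\lambda=D_{-\lambda}$ for all
$\lambda$. In that case $V_D$ is a Real subbundle of $\End E$, by
\eqref{eqn:swap}.

\subsection{The normal bundles}

We return to $X=\tSi$, and fix a type $\mu=(n_\lambda)$ with
$\cA_\mu\neq\emptyset$. Let $\cF_\mu$ be the space of all symmetric splittings
of $E$ with $\rank D_\lambda=n_\lambda$. These are the sections of a smooth
bundle of flag manifolds over $\Si$, so $\cF_\mu$ is a Hilbert manifold. For
$(A,D)\in\cA\times\cF_\mu$, both $\dbar_A$ and the projection onto $V_D$
commute with $\sigma$. Hence $\dbar_{A,D}$ restricts to an operator
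$$
T_{A,D}:\Omega^0(V_D)^\sigma\longrightarrow\Omega^{0,1}(V_D)^\sigma .
$$
This defines a continuous, $\cG$-equivariant family $T$ of real Fredholm
operators over $\cA\times\cF_\mu$.

\begin{lm}\label{lm:normal}
For $A\in\cA_\mu$, the splitting $D(A)$ is symmetric and $T_{A,D(A)}$ is
injective. The bundle of cokernels of these operators is $\cG$-equivariantly
isomorphic to $\bN_\mu$.
\end{lm}

\begin{proof}
Let $A$ be any connection in $\tA$. A subbundle $F$ is preserved by $\dbar_A$
if and only if $F^\perp$ is preserved by $\partial_A$, that is, if and only if
$\tau F^\perp$ is preserved by $\dbar_{\tau^*A}$. The correspondence
$F\mapsto\tau F^\perp$ reverses inclusions. It takes a subquotient
$F_2/F_1\cong F_2\cap F_1^\perp$ to
$\tau F_1^\perp/\tau F_2^\perp\cong\tau(F_2\cap F_1^\perp)$, which has the
opposite slope because $\tau$ reverses orientation. Holomorphic subbundles of
the first subquotient correspond to quotients of the second, so semistability
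is preserved. By uniqueness of the Harder-Narasimhan filtration,
$$
D_{-\lambda}(\tau^*A)=\tau D_\lambda(A).
$$
Thus $D(A)$ is symmetric for $A\in\cA_\mu$. In particular
$n_\lambda=n_{-\lambda}$, and so $\tau^*$ preserves $\tA_\mu$.

It follows that $\bN_\mu$ is the fixed part of the normal bundle of $\tA_\mu$
along $\cA_\mu$. On skew-Hermitian endomorphisms, \eqref{eqn:sigma} reads
$\sigma(\phi)=\tau\phi\tau$. Hence $\tau^*$ acts as $\sigma$ on skew-Hermitian
$1$-forms, and therefore on their $(0,1)$-parts in
$T_A\tA\cong\Omega^{0,1}(\End E)$. Passing to $\sigma$-invariants is exact, so
the lemma follows from (S1) and (S2).
\end{proof}

\subsection{The group $SU(n)$}

Let $Q$ be an $SU(n)$-bundle over $\Si$, and let $P=Q\times_{SU(n)}U(n)$. Then
$\cA=\cA(Q)\times\Omega^1(\Si;i\bR)$, and the strata of $\cA(Q)$ are
$\cA'_\mu=\cA_\mu\cap\cA(Q)$. Adding a scalar $1$-form to a connection does
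not change which subbundles of $E$ are holomorphic, so
$\cA_\mu=\cA'_\mu\times\Omega^1(\Si;i\bR)$. The normal bundle of $\cA'_\mu$ in
$\cA(Q)$ is therefore the restriction of $\bN_\mu$. Since
$\Aut(Q)\subset\Aut(P)$, an invariant orientation restricts to an invariant
orientation. It is thus enough to treat $U(n)$.

\section{Reduction}\label{sec:reduction}

In this section we reduce Theorem~\ref{thm:main} to a statement about smooth
bundles over the $3$-manifold $M=\tSi\times S^1$.

\subsection{An invariant of Real bundles}

Let $V$ be a smooth Real bundle over $M$. Choose Cauchy-Riemann operators
$\dbar_t$ on the slices $V|_{\tSi\times\{t\}}$ which commute with $\sigma$ and
depend smoothly on $t\in S^1$. Their restrictions $\dbar_t^\sigma$ to
invariant sections form a loop of real Fredholm operators. Define
$$
w(V)=\bigl\langle w_1(\det\dbar^\sigma),[S^1]\bigr\rangle\in\bZ/2\bZ .
$$
The possible choices of $(\dbar_t)$ form a convex set. This set is nonempty,
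since any family can be averaged with its conjugate $\sigma\dbar_t\sigma$.
Hence $w(V)$ depends only on the isomorphism class of the Real bundle $V$.

Call $V$ a \emph{double} if $V=W\oplus\sigma W$ for some complex subbundle
$W$.

\begin{lm}\label{lm:w}
If $V\oplus\uC^m$ is a double for some $m\geq 0$, then $w(V)=0$.
\end{lm}

\begin{proof}
The invariant $w$ is additive, and the constant family shows that $w(\uC)=0$.
So we may assume that $V=W\oplus\sigma W$. Choose any family $\dbar_t$ on $W$,
and use $\sigma\dbar_t\sigma$ on $\sigma W$. The map $s\mapsto s+\sigma s$
identifies $W$-valued sections and $(0,1)$-forms with invariant $V$-valued
ones. Our loop of real operators is thus isomorphic to the complex linear
family on $W$, whose determinant line is oriented.
\end{proof}

\subsection{Reduction to loops}

The next proposition is proved in Section~\ref{sec:loops}.

\begin{pro}\label{pro:double}
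Let $E\to M$ be the pullback of a smooth Hermitian bundle over
$\Si\times S^1$, and let $D$ be a smooth symmetric splitting of $E$. Then
$V_D\oplus\uC^m$ is a double, where $m=\sum_{\lambda>0}\rank D_\lambda$.
\end{pro}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
Proposition~\ref{pro:double}]
We show that $\det T$ has a $\cG$-invariant orientation over all of
$Z=\cA\times\cF_\mu$. By Lemma~\ref{lm:normal}, pulling back along the
equivariant map $A\mapsto(A,D(A))$ then gives an invariant orientation of
$\bN_\mu$. The resulting orientation of $E\cG\times\bN_\mu$ descends to
$(\bN_\mu)_{h\cG}$.

Let $g\in\cG$, and let $z_t$, $0\leq t\leq 1$, be a path in $Z$ with
$z_1=gz_0$. An orientation of $\det T_{z_0}$ can be carried to $z_1$ either
along the path or by the action of $g$. We claim that the two results agree.

Whether they agree is unchanged by deformations of $(g,z_t)$ that preserve the
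condition $z_1=gz_0$. We may therefore take $g$ to be smooth: join it to a
nearby smooth gauge transformation by a path $g_s$, and prolong $z_t$ by
$g_sz_0$. Now form the smooth bundle
$$
\hat P=(P\times\bR)\big/\,(p,t)\sim(gp,t+1)
$$
over $\Si\times S^1$. The path $z_t$ closes up to a loop of connections and
symmetric splittings on the slices of $\hat P$. This loop is a section of a
smooth fiber bundle over $\Si\times S^1$, subject to no equation. After a
small homotopy (uniformly in $t$, in the Sobolev norms on the slices) we may
assume that it too is smooth. The splittings then form a smooth symmetric
splitting $\hat D$ over $M$, and the $T_{z_t}$ form a loop of the kind used to
define $w(V_{\hat D})$. The determinant line of this loop is obtained from
$(\det T_{z_t})_{0\leq t\leq 1}$ by identifying the two ends through $g$. It
is orientable by Proposition~\ref{pro:double} and Lemma~\ref{lm:w}, which
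proves the claim.

The space $Z$ is locally path connected. The claim for $g=1$ shows that
$\det T$ is orientable over each component of $Z$. The claim for general $g$
shows that the stabilizer of a component preserves both orientations over it.
Orient $\det T$ over one component in each $\cG$-orbit of components, and
translate by $\cG$. This gives a well-defined invariant orientation.
\end{proof}

\section{Orientability along Loops}\label{sec:loops}

It remains to prove Proposition~\ref{pro:double}. All bundles in this section
are smooth.

\begin{lm}\label{lm:split}
\textup{(i)} Every Hermitian bundle over $M$ is an orthogonal sum of line
bundles.

\textup{(ii)} Every Real bundle $U$ of complex rank two over $M$ is isomorphic
to $\uC\oplus\Lambda^2U$ as a Real bundle.
\end{lm}

\begin{proof}
Over a $3$-manifold, a generic section of a vector bundle of real rank at
least four has no zeros. This gives (i), by induction on the rank.

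Since $\tau$ acts freely, $U/\sigma$ is a vector bundle of real rank four over
the $3$-manifold $\Si\times S^1$. A nowhere vanishing section of it lifts to a
nowhere vanishing $\sigma$-invariant section $s$ of $U$. The exact sequence
$$
0\longrightarrow\uC\xrightarrow{\ s\ }U\xrightarrow{\ s\wedge\ }
\Lambda^2U\longrightarrow 0
$$
commutes with the involutions, and a $\sigma$-invariant Hermitian metric
splits it. This gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:double}]
By Lemma~\ref{lm:split}(i), write $\bigoplus_{\lambda>0}D_\lambda$ as an
orthogonal sum of line bundles $L_1\oplus\cdots\oplus L_m$. Then
$\bigoplus_{\lambda<0}D_\lambda=\tau L_1\oplus\cdots\oplus\tau L_m$. Put
$$
W=\bigoplus_{\lambda>\nu\geq 0}\Hom(D_\lambda,D_\nu)\ \oplus\
\bigoplus_{a<b}\Hom(L_a,\tau L_b).
$$
By \eqref{eqn:swap}, $\sigma W$ is the corresponding sum over
$0\geq\lambda>\nu$ and over $a>b$. Therefore
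$$
V_D=(W\oplus\sigma W)\oplus\bigoplus_{a=1}^m\Hom(L_a,\tau L_a),
$$
and each of the last $m$ summands is preserved by $\sigma$. A sum of doubles
is a double, so it suffices to show that $\uC\oplus\Hom(L,\tau L)$ is a double
for each $L=L_a$.

For $u\in L$, write $u^\vee=\langle\,\cdot\,,u\rangle\in L^\vee$; this is
conjugate linear in $u$. Let $U=L^\vee\oplus\tau L$. Its fiber at $x\in M$
consists of the pairs $(u^\vee,\tau v)$ with $u\in L_x$ and $v\in L_{\tau x}$.
The formula
$$
\sigma(u^\vee,\tau v)=(v^\vee,\tau u)
$$
defines a Real structure on $U$ which exchanges the two summands, so $U$ is a
double. Consider the isomorphism of line bundles
$$
\Lambda^2U\longrightarrow\Hom(L,\tau L),\qquad
u^\vee\wedge\tau v\longmapsto\langle\,\cdot\,,u\rangle\,\tau v .
$$
On the left,
$\sigma(u^\vee\wedge\tau v)=\tau u\wedge v^\vee=-v^\vee\wedge\tau u$. On the
right, the adjoint of $\langle\,\cdot\,,u\rangle\,\tau v$ is
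$\langle\,\cdot\,,\tau v\rangle\,u$, so \eqref{eqn:sigma} gives
$$
\sigma\bigl(\langle\,\cdot\,,u\rangle\,\tau v\bigr)
=-\langle\,\cdot\,,v\rangle\,\tau u .
$$
The isomorphism thus respects the Real structures. By
Lemma~\ref{lm:split}(ii),
$$
\uC\oplus\Hom(L,\tau L)\cong\uC\oplus\Lambda^2U\cong U,
$$
which is a double.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} does not extend to all compact connected structure
groups. Let $\Si$ be the round $\mathbb{RP}^2$, and consider the Levi-Civita
connection on the $SO(3)$-bundle $T\Si\oplus\Lambda^2T\Si$. Over
$\tSi=\mathbb{P}^1$ the complexified adjoint bundle is
$\cO(2)\oplus\cO(-2)\oplus\cO$. By \cite[Section 10]{AB}, the normal space to
the stratum at this connection is
$H^1(\mathbb{P}^1,\cO(-2))^\sigma\cong\bR$. The gauge transformation
$(-1)\oplus 1$ fixes the connection and acts on this line by $-1$, so there is
no invariant orientation.
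\end{rem}

\end{document}
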